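\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,mathrsfs,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{The worst-case error in the Chernoff product formula\\ for semigroups of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galkin and Remizov bounded the error of Chernoff approximations on smooth vectors, assuming stability and a Taylor estimate. Under the same hypotheses we prove a bound for every vector. For every semigroup and every vector it is attained, up to a constant factor, once a direct summand is added to the space. For groups, for self-adjoint generators and for parabolic equations on the line we find the worst-case error in the original space. This gives the optimal power of $n$ on the domain of each fractional power of the generator. For holomorphic semigroups there is one critical smoothness. There the loss against the full order is $\log n$ in Banach spaces, but only $\log\log n$ for generators with bounded imaginary powers in UMD spaces. Neither factor can be reduced.
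\end{abstract}

\begin{keyword}
Chernoff product formula \sep $C_0$-semigroup \sep rate of convergence \sep sharp estimates

\textit{MSC 2020:} 47D06; 47D03; 35A35; 41A25
\end{keyword}
\end{frontmatter}

\tableofcontents

\section{Introduction}

The Chernoff product formula \cite{Ch} represents a $C_0$-semigroup $e^{tL}$ as the limit of the powers $S(t/n)^n$ of a simpler operator-valued function $S$. We study the error $\|S(t/n)^nf-e^{tL}f\|$. Facts on semigroups and fractional powers that we use without comment are in \cite{EN,Ha}.

{\bf Why the question matters.} The general tool for bounding this error is the theorem of Galkin and Remizov recalled below. It gives a rate only for very smooth $f$, and it does not say how far its bound is from the truth. We keep its hypotheses and ask for the largest error that they permit on each individual vector.

{\bf Preliminaries.} Let $\F$ be a real or complex Banach space. Hilbert and UMD spaces are taken complex.

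\begin{theorem}[{\cite[Theorem 3.1]{GR}}]\label{thGR}
Let $m\ge0$ and $r\ge m+1$ be integers. Assume the following.
\begin{enumerate}
\item $L$ generates a $C_0$-semigroup in $\F$, and $\|e^{tL}\|\le M_1e^{wt}$ for $t\ge0$, where $w\ge0$.
\item $S\colon(0,T]\to\mathscr L(\F)$ satisfies $\|S(h)^k\|\le M_2e^{kwh}$ for all $h$ and $k$.
\item For $h\in(0,T]$ and all $g$ in a semigroup-invariant subspace $\mathcal D\subset D(L^r)$,
\[
\Big\|S(h)g-\sum_{k=0}^m\frac{h^kL^kg}{k!}\Big\|\le h^{m+1}\sum_{j=0}^rK_j(h)\|L^jg\|.
\]
\end{enumerate}
Put $C_j(h)=e^{-wh}K_j(h)$ for $j\ne m+1$ and $C_{m+1}(h)=e^{-wh}K_{m+1}(h)+M_1/(m+1)!$. Then for $f\in\mathcal D$ and $n\ge t/T$,
\begin{equation}\label{GR}
\|S(t/n)^nf-e^{tL}f\|\le\frac{M_1M_2t^{m+1}e^{wt}}{n^m}\sum_{j=0}^rC_j(t/n)\|L^jf\|.
\end{equation}
\end{theorem}

Throughout the paper
\[
h=t/n,\qquad A=wI-L,\qquad V=e^{-hA},\qquad Z=e^{-wh}S(h),
\]
so the error equals $e^{wt}\|Z^nf-V^nf\|$. By Taylor's formula \cite[Lemma 3.3]{GR}, conditions 2 and 3 give
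\begin{equation}\label{adm}
\|Z^k\|\le M_2\quad(k\ge0),\qquad \|(Z-V)g\|\le N_h(g)\quad(g\in\mathcal D),
\end{equation}
where
\begin{equation}\label{N1}
N_h(g)=h^{m+1}\sum_{j=0}^rC_j(h)\|L^jg\|.
\end{equation}
Conversely, \eqref{adm} gives conditions 2 and 3 with $K_{m+1}(h)$ increased by $2e^{wh}M_1/(m+1)!$. We therefore work with \eqref{adm}. Increasing $M_2$ if necessary, we assume $M_2>M_1$.

\begin{definition}
An operator $Z$ satisfying \eqref{adm} is called \emph{admissible}. The \emph{worst-case error} on $f\in\F$ is
\[
\E_n(f)=\sup\{\|Z^nf-V^nf\|: Z\text{ is admissible}\}.
\]
For $g_0,\dots,g_{n-1}\in\mathcal D$ write $d_0=f-g_0$ and $d_k=Vg_{k-1}-g_k$ for $k\ge1$. Put
\[
\Phi_n(f)=\inf_{g_0,\dots,g_{n-1}\in\mathcal D}\ \sum_{k=0}^{n-1}\big(\|d_k\|+N_h(g_k)\big).
\]
\end{definition}

Thus $\Phi_n(f)$ is the least cost of following the orbit of $f$ by smooth vectors, when jumps are allowed and paid for. Theorem~\ref{thGR} does not link the values of $S$ at different $h$. Hence nearly extremal operators $Z$ for different $n$ always combine into one function $S$.

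\begin{definition}
By the \emph{power case} we mean that $\|e^{-sA}\|\le M_1e^{-s}$, $\mathcal D=D(A^r)$, $r\ge2$, $h\le1$, and
\begin{equation}\label{N2}
N_h(g)=Kh^{1+\alpha}\|A^rg\|,\qquad K>0,\quad 0<\alpha\le r-1.
\end{equation}
In this case we put $\eps=h^\alpha$ and $\delta=h^{\alpha/(r-1)}$, so that $h\le\delta\le1$ and $\delta^{r-1}=\eps$. We also put
\[
\Omega(s,f)=\inf_{g\in D(A^r)}\big(\|f-g\|+s^r\|A^rg\|\big),\qquad
\mathcal H_n(f)=\eps\int_\delta^2\frac{\Omega(s,f)}{s^r}\,ds .
\]
\end{definition}

The decay of $e^{-sA}$ is achieved by increasing $w$, and then $\|A^rg\|$ is equivalent to $\sum_{j\le r}\|L^jg\|$. So the power case covers Theorem~\ref{thGR} with $\mathcal D=D(L^r)$ and $K_j(h)=O(h^{\alpha-m})$, $0<\alpha\le m$. Bounded $K_j$ correspond to $\alpha=m$.

The signs $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ hide constants that may depend on $t$, the semigroup and the parameters above, but not on $n$, $f$ or $Z$. Note that $\Omega(s,f)$ is non-decreasing in $s$ and $s^{-r}\Omega(s,f)$ is non-increasing. We use the standard estimate
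\begin{equation}\label{frac}
\Omega(s,f)\lesssim s^{\min(\gamma,r)}\|A^\gamma f\|\qquad(\gamma>0,\ 0<s\le2).
\end{equation}
For a holomorphic semigroup $\|A^je^{-sA}\|\lesssim s^{-j}$, and consequently
\begin{equation}\label{hol}
\|A^re^{-sA}f\|\lesssim s^{-r}\Omega(s,f).
\end{equation}

{\bf A two-dimensional model.} Let $A=\operatorname{diag}(\lambda,\mu)$ with $\mu$ very large. Then the second inequality in \eqref{adm} hardly restricts $Z$ on the second coordinate, which can be used to store errors. Take
\[
Z(x,y)=\big(e^{-h\lambda}x,\ y+\rho(1-e^{-h\lambda})x\big),\qquad \rho=\min(1,\eps\lambda^{r-1}).
\]
The error on $(1,0)$ is $\rho(1-e^{-t\lambda})$. This explains why the exponent $r-1$ is critical for holomorphic semigroups. It remains to find how errors from different scales $\lambda$ add up, and this depends on the geometry of the space.

{\bf The main results.} Theorem~\ref{main} says that $\E_n(f)\le(M_1+M_2)\Phi_n(f)$ always. The reverse inequality holds, up to a constant, after a direct summand is added to $\F$. In the power case $\Phi_n(f)\asymp\Omega(h^{\alpha/r},f)$ for groups, and $\Phi_n(f)\asymp\mathcal H_n(f)$ for holomorphic semigroups. Theorem~\ref{sa} finds $\E_n(f)$ for a self-adjoint generator in its own Hilbert space. The answer is a maximal-function norm from the theory of orthogonal series. Theorem~\ref{rates} gives the following bounds for $\E_n(f)$ when $\|A^\gamma f\|\le1$.

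\begin{center}
\begin{tabular}{clll}
\hline
Row & Semigroup & Smoothness & Bound\\
\hline
1 & arbitrary & $\gamma>0$ & $n^{-\alpha\min(1,\gamma/r)}$\\
2 & holomorphic & $0<\gamma\ne r-1$ & $n^{-\alpha\min(1,\gamma/(r-1))}$\\
3 & holomorphic & $\gamma=r-1$ & $n^{-\alpha}\log n$\\
4 & holomorphic, Hilbert space & $\gamma=r-1$ & $n^{-\alpha}\sqrt{\log n}$\\
5 & holomorphic, UMD, BIP & $\gamma=r-1$ & $n^{-\alpha}\log\log n$\\
\hline
\end{tabular}
\end{center}

Here UMD means that the Hilbert transform is bounded in $L^2(\mathbb R;\F)$. This holds for Hilbert spaces and for $L^p$, $1<p<\infty$. BIP means that $\|A^{iu}\|\le Ce^{\vartheta|u|}$ for all real $u$ and some $\vartheta<\pi/2$. This holds, for instance, for self-adjoint $A$. The bounds in rows 1, 2, 3 and 5 are attained, and the power $1/2$ in row 4 cannot be lowered. Theorem~\ref{thGR} gives a rate only for $\gamma\ge r$.

{\bf Comparison with earlier work.} The upper bound by $\Omega(h^{\alpha/r},f)$ is a Lax theorem with orders \cite{PT,BW}. Dickmeis and Nessel \cite{DN} proved such bounds sharp on smoothness classes for particular difference schemes. The use of parabolic smoothing also goes back to \cite{PT}; see \cite{CFK,Ko} for recent instances. So the upper bounds in rows 1--3 are essentially known.

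When $S(h)$ is a rational or completely monotone function of $hL$, sharp estimates are given in \cite{BT,GKT}. In particular, for completely monotone functions and holomorphic semigroups, the order $1/n$ holds on $D(A)$ with no logarithm \cite{GKT}. We show that this fails for general $S$, even if $A$ is self-adjoint. Operator-norm estimates require further assumptions on $S$ \cite{Za}. The recent papers \cite{RV,Ko} construct particular approximations of high order.

To our knowledge, the two-sided estimates for individual vectors, the upper bounds in rows 4 and 5, and the lower bounds in rows 3--5 under the hypotheses of Theorem~\ref{thGR} are new. Several tools are borrowed. Lemma~\ref{transf} is a transference argument of the kind behind Peller's estimates for power bounded operators \cite{Pe}. The Mellin representation is used in the spirit of Dore and Venni \cite{DV}. The lower bound $\log\log n$ comes from triangular truncation of the Hilbert matrix \cite{KP}; a similar double logarithm appears in a different problem in \cite{AP}. Counterexamples built on conditional bases go back at least to \cite{BC}.

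{\bf Applications.} In Section~\ref{app} we find the worst-case error in the uniform norm for parabolic equations on the line. The full order in \cite[Theorem 4.2]{GR} turns out to need almost two derivatives fewer than assumed there.

{\bf What is not claimed.} Our lower bounds concern the worst admissible $S$, which need not be continuous in $h$. A particular $S$ may converge faster. In an arbitrary space that is not enlarged we do not determine $\E_n(f)$, and it can be much smaller than $\Phi_n(f)$ (Remark~\ref{gap}). We do not claim that the factor $\sqrt{\log n}$ in row 4 is itself attained.

\section{Examples of the slowest convergence}

We begin with a construction that works for every semigroup. In the next two statements $N_h$ is given by \eqref{N1} or by \eqref{N2}. Let $\sigma(y_0,\dots,y_{n-1})=(y_1,\dots,y_{n-1},0)$ be the shift in $\ell^\infty_n$.

\begin{lemma}\label{chain}
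For all $f$, $h$ and $n$ there is a linear map $\Psi\colon\F\to\ell_n^\infty$ with $\|\Psi g\|\le N_h(g)$ on $\mathcal D$, such that the operators $G_k=\sum_{i=0}^{k-1}\sigma^{k-1-i}\Psi V^i$ satisfy
\[
\|G_k\|\le2M_1\quad(k\ge1),\qquad \|G_nf\|\ge\Phi_n(f).
\]
\end{lemma}

\begin{proof}
Consider on $\F^n$ the seminorm
\[
\rho(x_1,\dots,x_n)=\inf_{y_1,\dots,y_n\in\mathcal D}\sum_{j=1}^n\big(\|x_j+Vy_{j+1}-y_j\|+N_h(y_j)\big),\qquad y_{n+1}=0.
\]
The substitution $y_j=g_{n-j}$ shows that $\rho(0,\dots,0,f)=\Phi_n(f)$. By the Hahn--Banach theorem there are linear functionals $\phi_1,\dots,\phi_n$ with $|\sum_j\phi_j(x_j)|\le\rho(x)$ and $\phi_n(f)=\Phi_n(f)$. Taking all $y_j=0$ gives $\|\phi_j\|\le1$. Put $\phi_0=0$ and
\[
(\Psi x)_j=\phi_{j+1}(x)-\phi_j(Vx),\qquad 0\le j<n.
\]
For $g\in\mathcal D$ take $x_{j+1}=y_{j+1}=g$, take $x_j=-Vg$ if $j\ge1$, and let all other entries vanish. This gives $|(\Psi g)_j|\le N_h(g)$.

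The sum defining $G_k$ telescopes. With $i_0=\max(0,j+k-n)$,
\[
(G_kx)_j=\phi_{j+k-i_0}(V^{i_0}x)-\phi_j(V^kx).
\]
Hence $\|G_k\|\le2M_1$ and $(G_nf)_0=\phi_n(f)=\Phi_n(f)$.
\end{proof}

\begin{theorem}\label{univ}
Assume that $C_r(h)>0$ for all $h$ if $N_h$ is given by \eqref{N1}. Put $\eta=\min\{1,(M_2-M_1)/(2M_1)\}$. There are a Banach space $\mathcal G$, a generator $L'$ of a holomorphic contraction semigroup in $\mathcal G$, and a function $S$ in the $\ell^1$-sum $\F\oplus\mathcal G$ with the following properties.
\begin{enumerate}
\item For each $h$, conditions \eqref{adm} hold for $L\oplus L'$ on $\mathcal D\oplus D(L'^r)$.
\item $\|S(t/n)^nf-e^{tL}f\|\ge\eta e^{wt}\Phi_n(f)$ for all $f\in\F$, $t$ and $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For fixed $h$ let $\mathcal G_h$ be the $\ell^\infty$-sum of the spaces $\ell_n^\infty$ over all pairs $(f,n)$. Define $\sigma$, $\Psi$ and $G_k$ componentwise by Lemma~\ref{chain}. Their upper bounds are preserved, and now $\|G_nf\|\ge\Phi_n(f)$ for all $f$ and $n$.

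Let $\mathcal G$ be the $\ell^1$-sum of all $\mathcal G_h$, and let $L'$ be multiplication by $-\mu(h)$ on $\mathcal G_h$. Choose $\mu(h)\ge1$ so large that $N_h(y)\ge2\|y\|$ for $y\in\mathcal G_h$. For the step $h$, let $Z$ coincide with $V$ on every $\mathcal G_{h'}$ with $h'\ne h$, and put
\[
Z(x,y)=(Vx,\ \sigma y+\eta\Psi x)\qquad(x\in\F,\ y\in\mathcal G_h).
\]
Then $Z^k(x,y)=(V^kx,\sigma^ky+\eta G_kx)$. This gives item 2 and the bound $\|Z^k\|\le M_1(1+2\eta)\le M_2$. Finally, $\|(Z-V)(x,y)\|\le\eta N_h(x)+2\|y\|\le N_h(x)+N_h(y)$, and $N_h$ is additive over the summands.
\end{proof}

The remaining examples concern the power case and do not enlarge the space. Put $Q_s=sA(I+sA)^{-1}$.

\begin{lemma}\label{mod}
With constants depending only on $r$ and $M_1$,
\[
\|(I-e^{-sA})^rf\|\lesssim\Omega(s,f)\lesssim\|Q_s^rf\|,\qquad
\|Q_s^rg\|\lesssim s^j\|A^jg\|\quad(0\le j\le r).
\]
\end{lemma}

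\begin{proof}
The first inequality follows from $\|(I-e^{-sA})g\|\le M_1s\|Ag\|$. The operator $R=(I+sA)^{-1}=I-Q_s$ has norm at most $M_1$, which gives the last one. For the middle one take $g=f-(I-R^r)^rf=R^rp(R)f$, where $p$ is a polynomial. Then $f-g=(I+R+\dots+R^{r-1})^rQ_s^rf$ and $s^rA^rg=p(R)Q_s^rf$.
\end{proof}

\begin{proposition}\label{group}
If $L$ generates a $C_0$-group, then $\E_n(f)\gtrsim\Omega(h^{\alpha/r},f)$.
\end{proposition}

\begin{proof}
Put $s=h^{\alpha/r}$, $B=\eta Q_s^r$ and $Z=Ve^{hB}$. Choose $\eta>0$, independently of $n$, so small that $\|B\|\le\min(1,1/(2t))$. Since $B$ commutes with $V$ and $\|V^k\|\le M_1e^{-kh}$, we have
\[
\|Z^k\|\le M_1,\qquad \|(Z-V)g\|\le M_1h\|Bg\|\lesssim\eta h^{1+\alpha}\|A^rg\|.
\]
So $Z$ is admissible for small $\eta$. The power series of the exponential gives $\|(e^{tB}-I)f\|\ge\frac t2\|Bf\|$. It remains to note that $Z^nf-V^nf=e^{-tA}(e^{tB}-I)f$ with $e^{-tA}$ invertible, and to apply Lemma~\ref{mod}.
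\end{proof}

In Hilbert spaces we store the errors by means of a unitary operator.

\begin{lemma}\label{tri}
Let a Hilbert space $\F$ be the orthogonal sum of semigroup-invariant subspaces $\F_0$ and $\F_1$, where $N_h(y)\ge2(1+M_1)\|y\|$ on $\F_1\cap\mathcal D$. Let $U$ be unitary in $\F_1$. Let $Y\colon\F_0\to\F_1$ satisfy $\|Y\|\lesssim1$ and $\|(UY-YV)g\|\lesssim N_h(g)$ on $\F_0\cap\mathcal D$. Then $\E_n(f)\gtrsim\|U^nYf-YV^nf\|$ for $f\in\F_0$.
\end{lemma}

\begin{proof}
Put $Z(x,y)=(Vx,\ Uy+\eta(UY-YV)x)$. Then
\[
Z^k(x,y)=\big(V^kx,\ U^ky+\eta(U^kY-YV^k)x\big).
\]
Thus $\|Z^k\|\le M_1+O(\eta)$ and $\|(Z-V)(x,y)\|\le\frac12N_h(y)+O(\eta)N_h(x)$. So $Z$ is admissible for a small fixed $\eta>0$.
\end{proof}

Define the integer $J\ge0$ by $2^J\le1/\delta<2^{J+1}$. Then $h2^J\le1$, $\eps2^{J(r-1)}\asymp1$, and $J\asymp\log n$ for large $n$. We shall use the function
\[
\kappa(\theta,\lambda)=\frac{1-e^{-h\lambda}}{e^{i\theta}-e^{-h\lambda}}.
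\]
For $|\theta|\le\pi$ and $0<h\lambda\le2$, the modulus of the denominator is comparable to $|\theta|+h\lambda$. Therefore
\begin{equation}\label{kap}
|\kappa|\lesssim\frac{h\lambda}{|\theta|+h\lambda},\qquad
|\kappa-1|\lesssim\frac{|\theta|}{|\theta|+h\lambda},\qquad
|\partial_\theta\kappa|\lesssim\frac{h\lambda}{(|\theta|+h\lambda)^2}.
\end{equation}

\begin{definition}
For $a=(a_0,\dots,a_J)$ put
\[
\M(a)=\sup\Big(\sum_{l=0}^J\Big\|\Pi_l\sum_{j=l}^Ja_jv_j\Big\|^2\Big)^{1/2}.
\]
The supremum is over all Hilbert spaces, all mutually orthogonal projections $\Pi_l$ in them, and all vectors $v_j$ such that $\|\sum c_jv_j\|^2\le\sum|c_j|^2$ for all scalars $c_j$.
\end{definition}

For an orthonormal system $v_j$ in $L^2$ and suitable multiplications $\Pi_l$ by indicators, the expression under the supremum is the norm of $\max_l|\sum_{j\ge l}a_jv_j|$. This is the quantity studied in the Rademacher--Menshov theorem. The choice $\Pi_0=I$ gives $\M(a)\ge\|a\|_2$.

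By Hilbert's inequality we may also take $v_j\in\mathbb C^{J+1}$ with coordinates $1/(\pi(j-l))$ for $l\ne j$ and $0$ for $l=j$. With the coordinate projections $\Pi_l$ this gives
\begin{equation}\label{hilb}
\M(1,\dots,1)\ge\frac1\pi\bigg(\sum_{l=0}^J\Big(\sum_{k=1}^{J-l}\frac1k\Big)^2\bigg)^{1/2}\gtrsim\sqrt{J+1}\,\log(J+1).
\end{equation}

If $A$ is self-adjoint, then $A\ge1$. Let $P_j$ be its spectral projection for $[2^j,2^{j+1})$, and put
\begin{equation}\label{aj}
a_j=\eps\|A^{r-1}P_jf\|\quad(0\le j\le J),\qquad f''=\sum_{j>J}P_jf.
\end{equation}

\begin{proposition}\label{salow}
If $A$ is self-adjoint and unbounded, then $\E_n(f)\gtrsim\M(a)+\|f''\|$.
\end{proposition}

\begin{proof}
Let $\F_0$ and $\F_1$ be the spectral subspaces for $[1,R]$ and $(R,\infty)$. For large $R>2^{J+1}$ they satisfy the assumptions of Lemma~\ref{tri}, and $\F_1$ is infinite-dimensional. Projecting $f$ to $\F_0$ does not change $a$. It changes $\E_n(f)$ and $\|f''\|$ by amounts that vanish as $R\to\infty$. So we may assume $f\in\F_0$. We make two choices of $U$ and $Y$.

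1) Let $B=\min(\eps A^{r-1},1)$. Take $U=I$ and $Y=XB$, where $X\colon\F_0\to\F_1$ is a contraction of rank at most one that preserves the norm of $B(I-V^n)f$. Then $\|Y\|\le1$ and $\|Y(I-V)g\|\le\eps h\|A^rg\|$. Hence
\begin{equation}\label{first}
\E_n(f)\gtrsim(1-e^{-t})\|Bf\|\asymp\|a\|_2+\|f''\|.
\end{equation}

2) Take $\Pi_l$ and $v_j$ as in the definition of $\M$. The vectors $\Pi_lv_j$ span a finite-dimensional space, which we place isometrically in $\F_1$. Let $U$ multiply $\Pi_lv_j$ by $e^{ih2^l}$ and be the identity on the orthogonal complement. Let $e_j$ be the unit vector in the direction of $A^{r-1}P_jf$, or $0$ if that vector vanishes. Put
\[
Yx=\eps\sum_{j,l=0}^J\big\langle\kappa(h2^l,A)A^{r-1}x,e_j\big\rangle\,\Pi_lv_j .
\]
We have $|\kappa|\le1$ and $\|\sum_lc_l\Pi_lv_j\|\le\max_l|c_l|$. So $\|Y\|\lesssim\eps\sum_{j\le J}2^{j(r-1)}\lesssim1$, and likewise $\|YV^nf\|\le\sum_je^{-t2^j}a_j\lesssim\|a\|_2$. By the definition of $\kappa$,
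\[
(UY-YV)g=\eps\sum_{j,l}\big\langle(I-V)A^{r-1}g,e_j\big\rangle\,\Pi_lv_j,
\]
and this vector has norm at most $\eps h\|A^rg\|$.

By \eqref{kap}, $\langle\kappa(h2^l,A)e_j,e_j\rangle=\mathbf 1_{j\ge l}+O(2^{-|j-l|})$ when $e_j\ne0$. Therefore $Yf=\sum_l\Pi_l\sum_{j\ge l}a_jv_j$ plus a remainder. The terms of the remainder with $j-l=d$ are mutually orthogonal, so their sum has norm $O(2^{-|d|}\|a\|_2)$. Lemma~\ref{tri} now gives $\M(a)\lesssim\E_n(f)+\|a\|_2$. Together with \eqref{first} this proves the proposition.
\end{proof}

\begin{proposition}\label{cond}
For each $\beta\in(0,1/2)$ there is a holomorphic semigroup in a Hilbert space such that $\sup\{\E_n(f):\|A^{r-1}f\|\le1\}\gtrsim\eps(\log n)^\beta$ for all large $n$.
\end{proposition}

\begin{proof}
The functions $u_j(\xi)=e^{ij\xi}$, $j\ge0$, form a Schauder basis of their closed span $H$ in $L^2((-\pi,\pi),|\xi|^{2\beta}d\xi)$ \cite{Ba}. Put $\F=H\oplus\ell^2$, $Au_j=2^ju_j$, and $A=\operatorname{diag}(2^j)$ in $\ell^2$. Sequences of bounded variation are bounded multipliers of a basis. Hence $-A$ generates a holomorphic semigroup with $\|e^{-sA}\|\lesssim e^{-s}$.

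For $x=\sum x_ju_j\in H$ put $\phi_l(x)=x_l-x_{l-1}$. These are Fourier coefficients of $(1-e^{i\xi})x(\xi)$, so $\sum_l|\phi_l(x)|^2\lesssim\|x\|^2$. Let $\F_1$ be spanned by $J$ sufficiently remote coordinates of $\ell^2$, which we number by $l=1,\dots,J$. Put $U=\operatorname{diag}(e^{ih2^l})$ and
\[
(Yx)_l=\eps\,\phi_l\big(\kappa(h2^l,A)A^{r-1}x\big)\qquad(x\in H),
\]
with $Y=0$ on the rest of $\ell^2$. Then $|(Yx)_l|\lesssim\eps2^{l(r-1)}\|x\|$ and $((UY-YV)g)_l=\eps\phi_l((I-V)A^{r-1}g)$. So Lemma~\ref{tri} applies.

Take $f$ with $A^{r-1}f=u_0+\dots+u_J$. Then
\[
\|A^{r-1}f\|^2\lesssim\int_0^\pi\min(J,1/\xi)^2\xi^{2\beta}\,d\xi\lesssim J^{1-2\beta},\qquad \|YV^nf\|\lesssim\eps .
\]
With $\theta=h2^l\le1$ we also have
\[
|(Yf)_l|=\eps\,\frac{(e^{-\theta/2}-e^{-\theta})\,|e^{i\theta}-1|}{|e^{i\theta}-e^{-\theta}|\,|e^{i\theta}-e^{-\theta/2}|}\gtrsim\eps .
\]
Thus $\E_n(f)\gtrsim\eps\sqrt J\gtrsim\eps J^\beta\|A^{r-1}f\|$ for large $n$.
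\end{proof}

\section{Estimates for the error (main result)}

The first lemma extends the telescoping identity of \cite{GR} to orbits with jumps.

\begin{lemma}\label{ident}
For all $g_0,\dots,g_{n-1}$,
\[
Z^nf-V^nf=\sum_{k=0}^{n-1}(Z^{n-k}-V^{n-k})d_k+\sum_{k=0}^{n-1}Z^{n-1-k}(Z-V)g_k .
\]
\end{lemma}

\begin{proof}
Inserting the definition of $d_k$ gives
\[
\sum_kZ^{n-k}d_k=Z^nf-Vg_{n-1}-\sum_kZ^{n-1-k}(Z-V)g_k.
\]
Subtract the same equality written for $Z=V$.
\end{proof}

\begin{lemma}\label{eval}
In the power case $\mathcal H_n(f)\lesssim\Phi_n(f)\lesssim\Omega(h^{\alpha/r},f)$. If the semigroup is holomorphic, then also $\Phi_n(f)\lesssim\mathcal H_n(f)$.
\end{lemma}

\begin{proof}
1) For $g\in\mathcal D$ the choice $g_k=V^kg$ gives
\begin{equation}\label{orbit}
\Phi_n(f)\le\|f-g\|+K\eps\Big(h\|A^rg\|+M_1\int_0^t\|A^re^{-sA}g\|\,ds\Big).
\end{equation}
The right-hand side is $\lesssim\|f-g\|+\eps\|A^rg\|$. Hence $\Phi_n(f)\lesssim\Omega(h^{\alpha/r},f)$.

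2) Let the semigroup be holomorphic. Choose $g$ with $\|f-g\|+\delta^r\|A^rg\|\le2\Omega(\delta,f)$. Since $h\le\delta$ and $\eps\delta=\delta^r$, the terms in \eqref{orbit} other than the integral over $s>\delta$ are $\lesssim\Omega(\delta,f)$. By monotonicity of $\Omega$, the integral over $[\delta,2\delta]$ in $\mathcal H_n(f)$ shows that $\Omega(\delta,f)\lesssim\mathcal H_n(f)$.

For $s>\delta$ we have $\Omega(s,g)\le3\Omega(s,f)$, so $\|A^re^{-sA}g\|\lesssim s^{-r}\Omega(s,f)$ by \eqref{hol}. The last function is non-increasing, so its integral over $[\delta,\max(t,2)]$ is comparable to that over $[\delta,2]$. Thus $\Phi_n(f)\lesssim\mathcal H_n(f)$.

3) For the lower bound take any $g_0,\dots,g_{n-1}\in\mathcal D$. Put $D=\sum\|d_k\|$ and $B=\eps h\sum\|A^rg_k\|$. We must show that $\mathcal H_n(f)\lesssim D+B$. For some $l$ we have $\eps\|A^rg_l\|\le B/t$. Apply $Q_\delta^r$ to the equality
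\[
f=\sum_{k\le l}d_k+\sum_{k<l}(I-V)g_k+g_l.
\]
Use Lemma~\ref{mod} with $j=0$ for the first sum and with $j=r-1$ for the other terms. Since $\|A^{r-1}(I-V)g_k\|\le M_1h\|A^rg_k\|$ and $A^{-1}$ is bounded, we get
\begin{equation}\label{step1}
\Omega(\delta,f)\lesssim D+B.
\end{equation}

Next let $0<\nu<\min(1,t/2)$ and $\delta\le s\le2$. The polynomial $1-(1-z)^r$ is divisible by $z$. Substituting $z=e^{-\nu sA}$ and using Lemma~\ref{mod}, we find
\[
\Omega(s,f)\le C\,\Omega(\nu s,f)+C\,\Omega(s,e^{-\nu sA}f),
\]
where $C$ does not depend on $\nu$. Put $k=\lfloor\nu s/h\rfloor\le n-1$. From $V^kf-g_k=\sum_{i\le k}V^{k-i}d_i$ it follows that $\Omega(s,e^{-\nu sA}f)\le M_1D+M_1s^r\|A^rg_k\|$. Multiply by $\eps s^{-r}$ and integrate over $[\delta,2]$. We have $\eps\int_\delta^2s^{-r}ds\le1$ and
\[
\eps\int_\delta^2\frac{\Omega(\nu s,f)}{s^r}\,ds=\nu^{r-1}\eps\int_{\nu\delta}^{2\nu}\frac{\Omega(s,f)}{s^r}\,ds\le\nu^{r-1}\mathcal H_n(f)+\Omega(\delta,f).
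\]
Therefore
\[
\mathcal H_n(f)\le C\nu^{r-1}\mathcal H_n(f)+C\,\Omega(\delta,f)+CM_1(D+B/\nu).
\]
Fix $\nu$ with $C\nu^{r-1}\le1/2$ and use \eqref{step1}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume conditions 1--3 of Theorem~\ref{thGR}, or condition 1 and \eqref{adm}.
\begin{enumerate}
\item For every $f\in\F$, $t>0$ and $n\ge t/T$,
\[
\|S(t/n)^nf-e^{tL}f\|\le(M_1+M_2)e^{wt}\,\Phi_n(f).
\]
\item This bound is optimal for every semigroup and every vector. In the setting of Theorem~\ref{univ}, a single function $S$ satisfying \eqref{adm} has error at least $\eta e^{wt}\Phi_n(f)$ for all $f\in\F$, $t$ and $n$.
\item In the power case, $\Phi_n(f)\asymp\mathcal H_n(f)$ for holomorphic semigroups, and $\E_n(f)\asymp\Phi_n(f)\asymp\Omega(h^{\alpha/r},f)$ for groups.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{ident} and \eqref{adm} give
\begin{equation}\label{fine}
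\|Z^nf-V^nf\|\le\sum_{k=0}^{n-1}\big((M_1+M_2)\|d_k\|+M_2N_h(g_k)\big).
\end{equation}
Taking the infimum proves item 1. Item 2 is Theorem~\ref{univ}. Item 3 follows from item 1, Lemma~\ref{eval} and Proposition~\ref{group}.
\end{proof}

\begin{remark}
For $f\in\mathcal D$ and $g_k=V^kf$, inequality \eqref{fine} gives \eqref{GR} with the same constant. For a holomorphic semigroup, Theorem~\ref{main} also describes the vectors of full order. The error on $f$ is $O(n^{-\alpha})$ for all admissible approximations, including those in the enlarged space, if and only if $\int_0^1s^{-r}\Omega(s,f)\,ds<\infty$.
\end{remark}

In Hilbert and UMD spaces there is cancellation between the terms in Lemma~\ref{ident}. Stability alone is enough to detect it. In the rest of this section we are in the power case, $n\ge3$ and $q=\lfloor n/2\rfloor$. The $L^2$-norms are taken on $[-\pi,\pi]$ with the measure $d\theta/2\pi$.

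\begin{lemma}\label{transf}
Let $\|Z^k\|\le M_2$ for all $k$, and let $x=\sum_{k=0}^qZ^{n-1-k}u_k$.
\begin{enumerate}
\item If $u_k=b_ky$ with scalars $b_k$, then $\|x\|\le\sqrt2M_2^2\|b\|_*\|y\|$. Here $\|b\|_*$ is the norm of convolution with $(b_k)_{k=0}^q$ in $\ell^2(\mathbb Z;\F)$.
\item If $\F$ is a Hilbert space, put
\[
W(\theta)=\frac1{M_2\sqrt n}\sum_{j=0}^{n-1}Z^je^{-ij\theta},\qquad \hat u(\theta)=\sum_{k=0}^qu_ke^{-ik\theta}.
\]
Then $\|x\|\le\sqrt2M_2^2\|W\hat u\|_{L^2}$, and $\|Wy\|_{L^2}\le\|y\|$ for $y\in\F$. For a $C^1$ function $v$ on an interval $\Delta\subset[-\pi,\pi]$,
\begin{equation}\label{BV}
\|Wv\|_{L^2(\Delta)}\le\sup_\Delta\|v\|+\int_\Delta\|v'(\theta)\|\,d\theta.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\le l\le n-1$ we have $x=Z^{n-1-l}x_l$, where $x_l=\sum_{k=0}^qZ^{l-k}u_k$. There are at least $n/2$ such indices, so $\|x\|^2\le2M_2^2n^{-1}\sum_l\|x_l\|^2$. The vectors $x_l$ are entries of the convolution of $(Z^j)_{0\le j<n}$ with $(u_k)$, and $\sum_{j<n}\|Z^jy\|^2\le nM_2^2\|y\|^2$. This gives item 1. By Parseval's identity it also gives the first two claims of item 2. For \eqref{BV}, write $v(\theta)=v(\theta_0)+\int_\Delta\mathbf 1_{\tau\le\theta}v'(\tau)\,d\tau$, where $\theta_0$ is the left endpoint, and use Minkowski's inequality.
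\end{proof}

Split $[-\pi,\pi]$ into the sets $\Delta_0=\{|\theta|<2/n\}$ and $\Delta_l=\{2^l/n\le|\theta|<2^{l+1}/n\}$, $l\ge1$. Only $O(\log n)$ of them are non-empty, and each consists of at most two intervals.

\begin{theorem}\label{sa}
Let $A$ be an unbounded self-adjoint operator in a Hilbert space. In the power case, with the notation \eqref{aj}, every $f\in\F$ satisfies
\[
\E_n(f)\asymp\M(a)+\|f''\|.
\]
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{salow}. Let $Z$ be admissible. The error on $f''$ is at most $(M_1+M_2)\|f''\|$. Put $P=P_0+\dots+P_J$ and $g=\eps A^{r-1}Pf$, so that $\|P_jg\|=a_j$. On the range of $P$ we have $hA\le2$. Hence the operator
\[
F=\eps^{-1}(Z-V)A^{1-r}(I-V)^{-1}P
\]
satisfies $\|F\|\lesssim1$. Lemma~\ref{ident}, applied to the exact orbit of $Pf$, gives
\[
(Z^n-V^n)Pf=\sum_{k=0}^{n-1}Z^{n-1-k}u_k,\qquad u_k=F(I-V)V^kg.
\]
For $k>q$ we have $\|(I-V)V^k\|\lesssim he^{-kh/2}$, because $A\ge1$ and $kh\ge t/2$. So $\sum_{k=q+1}^\infty\|u_k\|\lesssim\|a\|_2$. At this cost we may drop the terms with $k>q$, apply Lemma~\ref{transf}, and then extend the sum in $\hat u$ to infinity. The infinite sum equals $e^{i\theta}F\kappa(\theta,A)g$. Thus
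\[
\|(Z^n-V^n)Pf\|\lesssim\|a\|_2+\|WF\kappa(\cdot,A)g\|_{L^2}.
\]

On $\Delta_l$ write $\kappa(\theta,A)g=\sum_{j\ge l}P_jg+\rho_l(\theta)$. By \eqref{kap},
\[
\sup_{\Delta_l}\|\rho_l\|+\int_{\Delta_l}\|\rho_l'\|\,d\theta\lesssim\sum_j2^{-|j-l|}a_j .
\]
By \eqref{BV} and Young's inequality, all the $\rho_l$ together contribute $O(\|a\|_2)$. The main terms contribute $O(\M(a))$. Indeed, apply the definition of $\M$ in $L^2([-\pi,\pi];\F)$, with $\Pi_l$ the multiplication by $\mathbf 1_{\Delta_l}$ and $v_j=WFP_jg/(a_j\|F\|)$. (Put $v_j=0$ if the denominator vanishes.) Since $\|a\|_2\le\M(a)$, the theorem follows.
\end{proof}

For operators that are not self-adjoint we need an estimate of trigonometric sums.

\begin{lemma}\label{sums}
Let $\psi$ be a $C^2$ function on $[1,\infty)$ with values in a Banach space. Assume that
\[
\|\psi(x)\|+x\|\psi'(x)\|+x^2\|\psi''(x)\|\le b,\qquad
\Big\|\int_1^y\frac{\psi(x)}x\,dx\Big\|\le b_0\quad(1\le y\le n).
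\]
Then $B(\theta)=\sum_{k=1}^qk^{-1}\psi(k)e^{-ik\theta}$ satisfies $\|B(\theta)\|+|\theta|\,\|B'(\theta)\|\lesssim b_0+b$ for $|\theta|\le\pi$.
\end{lemma}

\begin{proof}
Suppose that $\|y_k\|\lesssim b/k$, that $\|y_{k+1}-y_k\|\lesssim b/k^2$, and that the first $q$ partial sums of $\sum y_k$ have norm at most $s$. Then $\|\sum_{k=1}^py_ke^{-ik\theta}\|\lesssim s+b$ for $p\le q$. Indeed, for $k\le1/|\theta|$ replacing $e^{-ik\theta}$ by $1$ costs $O(b)$ in total. By Abel summation, the remaining terms contribute $O(|\theta|^{-1}\cdot b|\theta|)$.

For $y_k=\psi(k)/k$ the partial sums differ from the integrals by $O(b)$. This bounds $B$. For $y_k=\psi(k+1)-\psi(k)$ the partial sums have norm at most $2b$. This bounds $\theta B'$, because
\[
i(1-e^{-i\theta})B'(\theta)=\psi(1)e^{-i\theta}-\psi(q)e^{-i(q+1)\theta}+e^{-i\theta}\sum_{k=1}^{q-1}y_ke^{-ik\theta}.\qedhere
\]
\end{proof}

We also use the scalar case of the Mikhlin theorem on $\mathbb Z$ \cite[Theorem 1.3]{Bl}. If $\F$ is UMD, then every finitely supported scalar sequence $(b_k)$, with $\hat b(\theta)=\sum b_ke^{-ik\theta}$, satisfies
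\begin{equation}\label{Mik}
\|b\|_*\le C_\F\sup_{|\theta|\le\pi}\big(|\hat b(\theta)|+|\theta\,\hat b'(\theta)|\big).
\end{equation}

\begin{theorem}\label{rates}
In the power case the following statements hold.
\begin{enumerate}
\item In each row of the table in the introduction, $\E_n(f)$ is at most a constant times the listed bound times $\|A^\gamma f\|$.
\item For each of rows 1, 2, 3 and 5 there is a semigroup of the listed class for which $\sup\{\E_n(f):\|A^\gamma f\|\le1\}$ is comparable to the listed bound as $n\to\infty$. In rows 2 and 5 the generator can be taken self-adjoint.
\item In row 4, $\sqrt{\log n}$ cannot be replaced by $(\log n)^\beta$ with $\beta<1/2$. In particular, BIP cannot be omitted in row 5.
\end{enumerate}
\end{theorem}

\begin{proof}
1) Rows 1--3 follow from Theorem~\ref{main}, Lemma~\ref{eval} and \eqref{frac}. For rows 4 and 5 put $g=A^{r-1}f$ and $F=h^{-1-\alpha}(Z-V)A^{-r}$, so that $\|F\|\le K$. Then
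\[
Z^nf-V^nf=Z^{n-1}(Z-V)f+\eps\sum_{k=1}^{n-1}Z^{n-1-k}F\,hAV^kg.
\]
By \eqref{adm} and \eqref{frac}, the first term has norm
\[
\lesssim\Omega(h^{(1+\alpha)/r},f)\lesssim h^{(1+\alpha)(r-1)/r}\|g\|\le\eps\|g\|,
\]
because $\alpha\le r-1$. Since $\|hAV^k\|\lesssim1/k$, the terms with $k>q$ also contribute $O(\eps\|g\|)$. It remains to estimate
\[
\Sigma=\sum_{k=1}^qZ^{n-1-k}F\,hAV^kg.
\]

\emph{Row 4.} Apply Lemma~\ref{sums} to $\psi(x)=F\,xhAe^{-xhA}g$. Holomorphy gives $b\lesssim\|g\|$. Also $b_0\lesssim\|g\|$, since the integral equals $F(e^{-hA}-e^{-yhA})g$. Hence $\|B\|\lesssim\|g\|$ and $\|B'(\theta)\|\lesssim\min(n,1/|\theta|)\|g\|$. By \eqref{BV}, $\|WB\|_{L^2(\Delta_l)}\lesssim\|g\|$ for each $l$. Summing the squares and using Lemma~\ref{transf}, we get $\|\Sigma\|\lesssim\sqrt{\log n}\,\|g\|$.

\emph{Row 5.} For $g\in D(A)$, the integral formula for negative powers of $A$ gives
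\[
\int_0^\infty s^{iu}Ae^{-sA}g\,ds=\Gamma(1+iu)A^{-iu}g.
\]
The left-hand side is the Fourier transform of $sAe^{-sA}g$ in the variable $\log s$. The right-hand side decays exponentially, by BIP and the bound $|\Gamma(1+iu)|\lesssim(1+|u|)^{1/2}e^{-\pi|u|/2}$. Fourier inversion gives
\[
sAe^{-sA}g=\frac1{2\pi}\int_{\mathbb R}\Gamma(1+iu)s^{-iu}A^{-iu}g\,du,
\]
and by density this holds for all $g\in\F$. Taking $s=kh$, we obtain
\[
\Sigma=\frac1{2\pi}\int_{\mathbb R}\Gamma(1+iu)h^{-iu}\Big(\sum_{k=1}^qk^{-1-iu}Z^{n-1-k}\Big)FA^{-iu}g\,du .
\]
Lemma~\ref{sums} applies to $\psi(x)=x^{-iu}$ with $b\lesssim1+u^2$ and $b_0=\min(\log n,2/|u|)$. By \eqref{Mik} and Lemma~\ref{transf}, the operator in parentheses has norm $\lesssim\min(\log n,1/|u|)+1+u^2$. Therefore
\[
\|\Sigma\|\lesssim\|g\|\Big(1+\int_0^1\min(\log n,1/u)\,du\Big)\lesssim\|g\|\log\log n .
\]

2) Let $e_0,e_1,\dots$ be the coordinate vectors. For row 1 take $A=\operatorname{diag}(1+ij)$ in $\ell^2$. Here $\Omega(s,e_j)=\min(1,s^r|1+ij|^r)$. Apply Proposition~\ref{group} to a multiple of $e_j$, with $j\asymp h^{-\alpha/r}$ if $\gamma\le r$ and with $j=0$ otherwise.

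For rows 2 and 5 take $A=\operatorname{diag}(2^j)$ in $\ell^2$ and apply Proposition~\ref{salow}. If $\gamma<r-1$, the vector $f=2^{-J\gamma}e_J$ gives $a_J\asymp\delta^\gamma$. If $\gamma>r-1$, the vector $f=e_0$ gives $a_0=\eps$. If $\gamma=r-1$, take
\begin{equation}\label{flat}
A^{r-1}f=(J+1)^{-1/2}(e_0+\dots+e_J).
\end{equation}
Then \eqref{hilb} gives $\M(a)\gtrsim\eps\log(J+1)\asymp\eps\log\log n$.

For row 3 take the same diagonal operator in $c_0$, and $A^{r-1}f=e_0+\dots+e_J$. For $\delta\le s\le1$ we have $\|A^re^{-sA}f\|\gtrsim1/s$. By \eqref{hol}, $\mathcal H_n(f)\gtrsim\eps\log(1/\delta)$. Now use Lemma~\ref{eval} and Theorem~\ref{univ}; the enlarged semigroup is again holomorphic.

3) This is Proposition~\ref{cond}.
\end{proof}

\begin{remark}\label{gap}
For the vector \eqref{flat} in $\ell^2$, the computation made for row 3 gives $\Phi_n(f)\gtrsim\eps\sqrt{\log n}$, while $\E_n(f)\asymp\eps\log\log n$. So the enlargement in item 2 of Theorem~\ref{main} cannot be dropped in general.
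\end{remark}

\section{Application to parabolic equations}\label{app}

Let $\F=UC_b(\mathbb R)$ be the space of bounded uniformly continuous functions with the uniform norm. Let $UC_b^k(\mathbb R)$ consist of the functions whose derivatives up to order $k$ lie in $\F$. Consider
\[
Lu=au''+bu'+cu,\qquad a,b,c\in UC_b^{2r-2}(\mathbb R)\text{ real},\quad \inf a>0.
\]
With the domain $UC_b^2(\mathbb R)$, this operator generates a holomorphic $C_0$-semigroup \cite[Section 3.1]{Lu}. Induction based on $u''=(Lu-bu'-cu)/a$ shows that $D(A^r)=UC_b^{2r}(\mathbb R)$. The norms are equivalent by the closed graph theorem. We work in the power case.

\subsection{First step: the space need not be enlarged}

\begin{lemma}\label{intr}
If $M_2>3M_1$, then $\E_n(f)\gtrsim\Phi_n(f)$ for every $f\in UC_b(\mathbb R)$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/2]$ with $3M_1(1+2\eta)<M_2$. Given $f$ and $n$, take $\Psi$ from Lemma~\ref{chain}. In the $\ell^1$-sum $\F\oplus\ell_n^\infty$ put $X(x,y)=(Vx,\sigma y+\eta\Psi x)$. As in Theorem~\ref{univ}, $\|X^k\|\le M_1(1+2\eta)$. The spectral radius of $X$ is less than $1$, because this is true of both diagonal blocks.

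We embed $\ell_n^\infty$ in $\F$ by narrow bumps. Let $\chi$ be odd, continuous and supported in $[-2,2]$, with $|\chi|\le\chi(1)=1$. For $0<\tau<1/4$ define contractions $E\colon\ell_n^\infty\to\F$ and $P\colon\F\to\ell_n^\infty$ by
\[
(Ey)(\xi)=\sum_{j=0}^{n-1}y_j\,\chi\Big(\frac{\xi-j}\tau\Big),\qquad (Pg)_j=\frac{g(j+\tau)-g(j-\tau)}2 .
\]
Then $PE=I$, $E$ is an isometry, and $\|Pg\|\le\tau\|g'\|\lesssim\tau\|Ag\|$. Hence $\|PV\|\to0$ and $Pf\to0$ as $\tau\to0$.

Put $\iota x=(x-EPx,Px)$, $\pi(x,y)=x+Ey$ and $Z=\pi X\iota$. Then $\pi\iota=I$, $\|\pi\|\le1$, $\|\iota\|\le3$, and $Z^k=\pi(\iota\pi X)^k\iota$. Also
\[
(\iota\pi X-X)(x,y)=(-EPVx,\ PVx),
\]
so $\iota\pi X\to X$ in norm as $\tau\to0$. Since the spectral radius of $X$ is less than $1$, it follows that $\sup_k\|(\iota\pi X)^k-X^k\|\to0$. Thus $\|Z^k\|\le M_2$ for all $k$ when $\tau$ is small. Further,
\[
Z-V=\eta E\Psi+(E\sigma-VE-\eta E\Psi E)P.
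\]
So $\|(Z-V)g\|\le\eta N_h(g)+O(\tau)\|A^rg\|\le N_h(g)$ for small $\tau$, and $Z$ is admissible. Finally, $Z^nf-V^nf-\eta EG_nf\to0$ as $\tau\to0$. Therefore $\E_n(f)\ge\eta\Phi_n(f)$.
\end{proof}

\subsection{Second step: the error in terms of the modulus of smoothness}

Let $\omega_k(u,f)$ be the modulus of smoothness of order $k$ in the uniform norm.

\begin{theorem}\label{par}
For every $f\in UC_b(\mathbb R)$,
\[
\E_n(f)\lesssim h^\alpha\Big(\|f\|+\int_{\sqrt\delta}^1\frac{\omega_{2r}(u,f)}{u^{2r-1}}\,du\Big).
\]
If $M_2>3M_1$, the two sides are comparable.
\end{theorem}

\begin{proof}
The classical description of the $K$-functional of a pair of smoothness spaces \cite[Chapter 5, Section 4]{BS} gives $\Omega(s,f)\asymp\omega_{2r}(\sqrt s,f)+s^r\|f\|$ for $0<s\le2$. Substituting $s=u^2$, we see that the right-hand side in the theorem is comparable to $\mathcal H_n(f)$. Now apply Theorem~\ref{main} and Lemma~\ref{intr}.
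\end{proof}

Thus the full order $n^{-\alpha}$ holds as soon as $f$ is in a bounded H\"older class of order greater than $2r-2$. In the same situation \cite[Theorem 4.2]{GR} requires $f\in UC_b^{2r}(\mathbb R)$.

\begin{example}
Let $a,b,c$ and their first two derivatives be bounded and H\"older continuous. Consider Remizov's Chernoff function \cite{Re}
\[
\begin{split}
(S(h)f)(x)={}&\tfrac14f\big(x+2\sqrt{a(x)h}\big)+\tfrac14f\big(x-2\sqrt{a(x)h}\big)\\
&+\tfrac12f\big(x+2b(x)h\big)+hc(x)f(x).
\end{split}
\]
If $\omega_4(u,f)=O(u^\gamma)$ with $\gamma>0$, then
\[
\|S(t/n)^nf-e^{tL}f\|=
\begin{cases}
O(n^{-\gamma/2}),&\gamma<2,\\
O(n^{-1}\log n),&\gamma=2,\\
O(n^{-1}),&\gamma>2.
\end{cases}
\]
\end{example}

\begin{proof}
It is shown in \cite[Example 4.2]{GR} that $\|S(h)\|\le e^{\|c\|h}$ and
\[
\|S(h)g-g-hLg\|\lesssim h^2\big(\|g''\|+\|g^{(4)}\|\big).
\]
So $Z$ is admissible with $r=2$ and $\alpha=1$, and $\delta=h$. Apply Theorem~\ref{par}.
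\end{proof}

\end{document}
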